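\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\nug}{\nu_{\mathrm{Gauss}}}
\newcommand{\qi}{\mathrm{QI}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

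\begin{document}
\title[Sharp rates in a fixed quadratic field]{Sharp rates for the evolution of continued fractions in a fixed quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka and Shapira showed that, for a quadratic irrational $\al$, the period of the continued fraction of $k^n\al$ acquires the Gauss--Kuzmin statistics and has length asymptotic to $ck^n$. We raise their error exponents $\frac1{32}$ and $\frac1{16}$ to $\frac{25}{64}-\eps$, and we double the exponent in their equidistribution theorem for single closed geodesics. For a prime $k=p$ we determine the best equidistribution exponent exactly. It is $\frac12-\theta_p$, where $\theta_p$ measures the failure of the Ramanujan conjecture at $p$. We also dispense with the finite set of primes in their theorem: the period of $q\al$ equidistributes, unconditionally and with a power saving, along a positive proportion of the primes $q$ and along a positive proportion of the integers $q$.
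\end{abstract}
\maketitle

\section{Introduction}
\subsection{Continued fractions}
A \emph{pattern} is a finite string $w$ of positive integers. The numbers in $[0,1]$ whose continued fraction begins with $w$ form an interval $I_w$. Let $D(x,w)$ be the asymptotic frequency of $w$ among the digits of $x$. The Gauss map $\xi\mapsto\{1/\xi\}$ shifts the digits, and it is ergodic for the measure
$$d\nug=\frac{1}{\log 2}\,\frac{d\xi}{1+\xi}.$$
Hence $D(x,w)=\nug(I_w)$ for Lebesgue almost every $x$.

\subsection{Quadratic irrationals}
Let $\qi$ be the set of real quadratic irrationals. For $\al\in\qi$, the orbit of $\{\al\}$ under the Gauss map ends in a finite cycle $P_\al$, the \emph{period}. If $\nu_\al$ is the uniform probability measure on $P_\al$, then $D(\al,w)=\nu_\al(I_w)$. Aka and Shapira \cite[Theorem 1.2]{AS} proved that
$$D(k^n\al,w)-\nug(I_w)\ll|I_w|^{-1}k^{-n/32},\qquad |P_{k^n\al}|=ck^n+O\big(k^{(1-\frac1{16})n}\big).$$
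The next statement is the simplest case of our results. Throughout, $\omega(k)$ and $\tau(k)$ count the prime divisors and the divisors of $k$, and subscripts on $\ll$ and $O$ show what the constants depend on.

\begin{theorem}\label{t:kn}
Let $\al\in\qi$, $k\ge2$ and $C=\omega(k)+2$. There is $c>0$ such that for all $n\geq1$ and all patterns $w$,
\begin{align*}
|D(k^n\al,w)-\nug(I_w)|&\ll_{\al,k}n^Ck^{-\frac{25}{64}n},\\
|P_{k^n\al}|&=ck^n+O_{\al,k}\big(n^Ck^{(1-\frac{25}{64})n}\big).
\end{align*}
If the Ramanujan conjecture holds at the primes dividing $k$, then $\frac{25}{64}$ may be replaced by $\frac12$.
\end{theorem}

We will see that for prime $k$ the exponent of equidistribution cannot be improved without improving the known bound towards the Ramanujan conjecture.

\subsection{Structure of the paper}
The results on continued fractions are stated in \S\ref{s:results}, and notation is fixed in \S\ref{s:prel}. In \S\ref{s:geo} we state and prove the main theorem on closed geodesics. The idea is that a long geodesic is exactly a combination of Hecke translates of boundedly many short ones. In \S\ref{s:cf} we pass to continued fractions without losing anything in the exponent, and in \S\ref{s:opt} we prove that the exponent is optimal. Arbitrary conductors are treated in \S\ref{s:vary}, by Waldspurger's formula and a large sieve inequality.

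\section{Some results and open problems}\label{s:results}
\subsection{Early preliminaries}
Let $K\subset\bR$ be a real quadratic field of discriminant $d_K$. Let $\cO_f=\bZ+f\cO_K$ be its order of conductor $f$, and let $R_f$ be the logarithm of the fundamental unit of $\cO_f$. The \emph{conductor} $f=f(\be)$ of $\be\in K\smallsetminus\bQ$ is defined by requiring that the primitive integral minimal polynomial of $\be$ have discriminant $d_Kf^2$. Put
$$\Delta(\be)=\sup_I|\nu_\be(I)-\nug(I)|,\qquad
\cE(\be)=\sup_I\Big|\frac{\pi^2}{12\log2}\,\frac{|P_\be\cap I|}{R_f}-\nug(I)\Big|,$$
where $I$ runs over the subintervals of $[0,1]$. Taking $I=[0,1]$ shows that
\begin{equation}\label{e:E}
|P_\be|=\frac{12\log 2}{\pi^2}R_f\big(1+O(\cE(\be))\big),\qquad \Delta(\be)\le2\cE(\be).
\end{equation}

Let $\pi$ be a cuspidal automorphic representation of $\PGL_2$ over $\bQ$ of level one. Write its normalized Hecke eigenvalue as $\lambda_\pi(p)=z_p+z_p^{-1}$ with $|z_p|\ge1$, and set
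$$\theta_p=\sup_\pi\frac{\log|z_p|}{\log p},\qquad \Xi(f)=\prod_{p^k\|f}p^{-k(\frac12-\theta_p)}.$$
By Deligne's theorem only Maass forms can contribute to $\theta_p$. The Ramanujan conjecture at $p$ is the assertion $\theta_p=0$. Kim and Sarnak \cite{KS} proved $\theta_p\le\theta:=\frac7{64}$, so $\Xi(f)\le f^{-25/64}$. More precisely, $\Xi(f)\le f^{-\delta_0}$, where $\delta_0\geq\frac{25}{64}$ is the exponent used in \cite{AS}.

For a finite set of primes $S$, an \emph{$S$-number} is a positive integer all of whose prime factors lie in $S$.

\subsection{Results}
\begin{theorem}\label{t:cf}
Let $S$ be a finite set of primes. If the conductor $f$ of $\be\in K\smallsetminus\bQ$ is an $S$-number, then $R_f\asymp_{K,S}f$ and
$$\cE(\be)\ll_{K,S}\tau(f)\log^2(2f)\,\Xi(f).$$
\end{theorem}

This gives the exponent $\delta_0$ for the period length and for the frequencies of patterns, where \cite[\S2]{AS} has $\delta_0/6$ and $\delta_0/12$. The constant is uniform in $\be$, whether or not the primes of $S$ split in $K$. The exponent is exact in the following sense.

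\begin{theorem}\label{t:opt}
Let $p$ be a prime. The supremum of the $\delta$ for which
$$\Delta(p^n\al)\ll_\al p^{-\delta n}\qquad\text{for every }\al\in\qi$$
equals $\frac12-\theta_p$. In particular it equals $\frac12$ if and only if the Ramanujan conjecture holds at $p$.
\end{theorem}

For unrestricted conductors, $R_f$ can be as small as $O(\log f)$ and equidistribution can fail \cite[Example 2.11]{AS}. We show that a sufficiently long period almost always equidistributes.

\begin{theorem}\label{t:dich}
For every $\eta>0$ there is $\kappa>0$, independent of $K$, with the following property. For all but $O_{K,\eta}(Q^{1-\kappa})$ integers $f\le Q$, either $R_f\le f^{2/3+\eta}$, or every $\be\in K$ of conductor $f$ satisfies $\cE(\be)\le f^{-\kappa}$.
\end{theorem}

\begin{corollary}\label{c:dens}
There is an absolute constant $\kappa>0$ such that for every $\al\in\qi$ and all large $Q$, the inequality $\Delta(q\al)\le q^{-\kappa}$ holds for $\gg_\al Q/\log Q$ primes $q\le Q$, and for $\gg_\al Q$ integers $q\le Q$.
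\end{corollary}

\subsection{References to existing results}
The fourth open problem in \cite{AS} asks whether, for every $\al$, the measures $\nu_{p\al}$ equidistribute along some infinite set of primes. Aka \cite{Aka} proved this for $\al$ outside at most two quadratic fields. Under GRH he obtained sets of primes and of integers of density one.

Aka's argument needs $R_f\ge f^{1-\delta}$ with a small $\delta$ coming from subconvexity \cite{HM,Po}. Such regulators are supplied by results on Artin's conjecture. The recent work \cite{OAI} on that conjecture, applied to units in \cite{Gr}, may well remove the two exceptional fields, but it yields only $\gg Q/\log^2Q$ primes. Theorem~\ref{t:dich} allows any $\delta<\frac13$ for almost all conductors, and this brings a positive proportion of the primes within reach. For comparison, a Weyl-type subconvex bound would allow $\delta<\frac16$, and the Lindel\"of hypothesis $\delta<\frac12$.

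Aka and Gonen Cohen \cite{AG} study $p^n\al$ under a positive entropy hypothesis, which excludes quadratic irrationals. Humphries \cite{Hu} bounds the Wasserstein distance for the union of all closed geodesics of a fundamental discriminant.

We borrow several ideas. Lemma~\ref{l:rel} is the analogue for geodesics of the norm relations between Heegner points (see \cite{CV}). The function $\phi$ in Lemma~\ref{l:cocycle} is modelled on period functions \cite{LZ}. Bounding toric periods through Waldspurger's formula and local matrix coefficients follows Clozel and Ullmo \cite{CU}. The large sieve inequality of \S\ref{s:vary} is deduced from Young's large sieve for rationals \cite{Yo}.

\subsection{Some open problems}
\begin{enumerate}
\item We do not obtain density one in Corollary~\ref{c:dens}. For almost all primes one knows essentially only $R_p\geq p^{1/2-o(1)}$, which is outside the range of Theorem~\ref{t:dich}.
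\item Theorem~\ref{t:opt} concerns the statistics of the period. Is the exponent in the error term for its length also optimal?
\end{enumerate}

\section{Preliminaries}\label{s:prel}
Let $G=\PGL_2(\bR)$, $\Gamma=\PGL_2(\bZ)$ and $X=\Gamma\backslash G$, with invariant probability measure $m$. Taking row spans identifies $X$ with the space of lattices in $\bR^2$ up to homothety. We give $X$ the metric induced by a left invariant Riemannian metric on $G$. Put
$$a_t=\smat{e^{t/2}&0\\0&e^{-t/2}},\quad u(s)=\smat{1&s\\0&1},\quad\bar u(s)=\smat{1&0\\s&1},\quad\sigma=\smat{1&0\\0&-1},$$
and $A=\{a_t\}$. Let $H,U,\bar U$ be the left invariant vector fields that generate the three one-parameter groups. We write $\nabla^jF$ for the collection of derivatives of $F$ by monomials of degree $j$ in $H,U,\bar U$. The distance to a fixed point is square integrable on $X$. Hence $\|F-m(F)\|_2\ll1$ for $1$-Lipschitz $F$.

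The Hecke operator $T_n$ sums a function over all sublattices of index $n$. It commutes with $G$ and acts on $\pi$ by $\sqrt n\lambda_\pi(n)$. Since the continuous spectrum is tempered,
\begin{equation}\label{e:hecke}
\|T_nF\|_2\le n\,\tau(n)\,\Xi(n)\|F\|_2\qquad\text{if }m(F)=0.
\end{equation}

A \emph{module} is a subgroup $M\subset K$ isomorphic to $\bZ^2$. Its ring of multipliers is some $\cO_f$, over which $M$ is locally principal, and we call $f$ the conductor of $M$. For $e\mid f$, the module $M_e=\cO_eM$ has conductor $e$ and contains $M$ with index $f/e$. The module $\bZ\be+\bZ$ has conductor $f(\be)$.

Let $x_M\in X$ be the class of $\{(v,v'):v\in M\}$, where $v'$ is the Galois conjugate of $v$. Let $\epsilon_K>1$ generate the totally positive units, and let $o(f)$ be the least $j\ge1$ with $\epsilon_K^j\in\cO_f$. Multiplication by $\epsilon_K$ is the flow for time $2\log\epsilon_K$. So $x_MA$ is periodic, of length
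$$t_M=2\,o(f)\log\epsilon_K .$$
This is $2R_f$ or $4R_f$, according as the fundamental unit of $\cO_f$ has norm $1$ or $-1$.

Let $\mu_M$ be the invariant probability measure on $x_MA$, and let $\mu_\be=\mu_{\bZ\be+\bZ}$. Multiplying $M$ by an element of $K^\times$ either preserves $\mu_M$ or translates it by $\sigma$. Thus each conductor gives only finitely many measures. Up to $\sigma$, every periodic $A$-orbit arises in this way from some field.

Finally, if $\al$ has minimal polynomial $ax^2+bx+c$, then
\begin{equation}\label{e:cond}
f(q\al)=\frac{q\,f(\al)}{\gcd(a,bq,cq^2)}\qquad(q\geq 1).
\end{equation}

\section{The main theorem on closed geodesics}\label{s:geo}
Let $W(\mu)$ be the supremum of $|\mu(F)-m(F)|$ over all $1$-Lipschitz functions $F$ on $X$. Constants in this section may depend on $K$ and $S$.

\begin{theorem}\label{t:geo}
If the conductor $f$ of $M$ is an $S$-number, then $t_M\asymp f$ and
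$$f^{-1/2}\ll W(\mu_M)\ll\tau(f)\log(2f)\,\Xi(f).$$
\end{theorem}

After enlarging $S$, this applies to every point of the $S$-Hecke graph of \cite{AS}, with a single constant. At radius $\mathrm h$ on a non-degenerate branch we have $f\asymp t_M\asymp\mathrm h$ by \cite[Lemma 5.1]{AS}. So the bound $\mathrm h^{-\delta_0/2+\eps}$ of \cite[Theorem 4.8]{AS} improves to $\mathrm h^{-\delta_0+\eps}$.

\subsection{A relation between geodesics}
The first lemma is the classical law of repetition for Lucas sequences.

\begin{lemma}\label{l:rep}
There is an $S$-number $d$, divisible by every prime of $S$, such that every $S$-number $f$ satisfies $o(f)=(f/e)\,o(e)$ with $e=\gcd(f,d)$. In particular $o(f)\asymp f$.
\end{lemma}
\begin{proof}
Write $\cO_K=\bZ[\varpi]$ and let $z=x+p^ky\varpi$ be a unit, with $x,y\in\bZ$ and $k\geq1$. The binomial theorem gives $z^p\in\cO_{p^{k+1}}$. If $k\ge2$ and $p\nmid y$, it also gives $z^p\notin\cO_{p^{k+2}}$. So $o(p^{k+1})/o(p^k)\in\{1,p\}$ for $k\ge1$, and once this ratio equals $p$ for some $k\geq2$, it does so for all larger $k$. This eventually happens, because $o(p^k)\to\infty$.

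Choose $k_p$ beyond that point, and so large that $v_p(o(p^{k_p}))\ge v_p(o(\ell))$ for all $\ell\in S$. Since $o(f)$ is the least common multiple of the $o(p^{v_p(f)})$, the number $d=\prod_{p\in S}p^{k_p}$ works.
\end{proof}

\begin{lemma}\label{l:rel}
Let $M$ have conductor $f=en$. Suppose that every prime factor of $n$ divides $e$, and that $o(f)=n\,o(e)$. Then for continuous $F$,
\begin{equation}\label{e:rel}
\mu_M(F)=\frac1n\sum_{b\mid n,\ b\ \mathrm{squarefree}}(-1)^{\omega(b)}\mu_{M_{e/b}}(T_{n/b}F).
\end{equation}
In particular $\mu_M$ is determined by $M_e$ and $n$.
\end{lemma}
\begin{proof}
The modules $\epsilon_K^{jo(e)}M$, $0\le j<n$, are $n$ distinct submodules of index $n$ in $M_e$. Each of them generates $M_e$ over $\cO_e$. So none lies in $pM_{e/p}$ for a prime $p\mid n$, as this is a proper $\cO_e$-submodule of $M_e$.

For squarefree $b\mid n$, the module $\bigcap_{p\mid b}pM_{e/p}=bM_{e/b}$ has index $b$ in $M_e$. A lattice has $\sum_{r\mid l}r$ sublattices of index $l$. By inclusion--exclusion, the number of submodules of index $n$ in $M_e$ that lie in no $pM_{e/p}$ is $\sum_b(-1)^{\omega(b)}\sum_{r\mid n/b}r=n$. We have therefore listed all of them, and inclusion--exclusion also gives
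$$\sum_{j=0}^{n-1}F\big(x_Ma_{t+2jo(e)\log\epsilon_K}\big)=\sum_b(-1)^{\omega(b)}(T_{n/b}F)(x_{M_{e/b}}a_t).$$
Now average over $0\le t\le2o(e)\log\epsilon_K$.
\end{proof}

\subsection{An estimate at a single scale}
For $0<r\le1$ put
$$\cN_r(F)=r^{-1}\|F\|_2+\|\nabla F\|_2+r\|\nabla^2F\|_2.$$
A smoothed tube of radius $r$ and length one has $\cN_r\ll1$. The next bound therefore loses nothing as the tube shrinks.

\begin{proposition}\label{p:key}
If the conductor $f$ of $M$ is an $S$-number, then for smooth $F$ and $0<r\le1$,
$$|\mu_M(F)-m(F)|\ll\tau(f)\,\Xi(f)\,\cN_r(F).$$
\end{proposition}
\begin{proof}
First let $M'$ be a fixed module. Any smooth function $\phi(s_1,s_2)$ satisfies
$$|\phi(0,0)|\le r^{-2}\iint_{[0,r]^2}\big(|\phi|+r|\partial_1\phi|+r|\partial_2\phi|+r^2|\partial_1\partial_2\phi|\big).$$
Apply this to $F(x_{M'}a_tu(s_1)\bar u(s_2))$ and integrate over $0\le t\le t_{M'}$. Haar measure in these coordinates is proportional to $dt\,ds_1\,ds_2$. The coordinate box maps to $X$ with multiplicity bounded in terms of $M'$. So Cauchy--Schwarz gives
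\begin{equation}\label{e:trace}
|\mu_{M'}(F)|\ll_{M'}\cN_r(F).
\end{equation}

Now assume, as we may, that $m(F)=0$. Apply \eqref{e:rel} with $e=\gcd(f,d)$. The measures $\mu_{M_{e/b}}$ belong to a fixed finite set, so \eqref{e:trace} holds for them uniformly. The operator $T_{n/b}$ commutes with differentiation, and the derivatives of $F$ have mean zero. Since $n/b\asymp f$, \eqref{e:hecke} gives $\cN_r(T_{n/b}F)\ll n\,\tau(f)\,\Xi(f)\,\cN_r(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:geo}]
Lemma~\ref{l:rep} gives $t_M\asymp f$. Let $F$ be $1$-Lipschitz with $m(F)=0$. Let $F_j$ be its right convolution with a smooth approximate identity on $G$ of radius $2^{-j}$. Then
$$\|F-F_j\|_\infty\ll2^{-j},\qquad\|\nabla F_j\|_\infty\ll1,\qquad\|\nabla^2F_j\|_\infty\ll2^j.$$
Hence $\cN_1(F_0)\ll1$ and $\cN_{2^{-j}}(F_{j+1}-F_j)\ll1$. Choose $J$ with $f\le2^J<2f$, and apply Proposition~\ref{p:key} to each term of $F_J=F_0+\sum_{j<J}(F_{j+1}-F_j)$. This proves the upper bound.

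The $r$-neighbourhood of $x_MA$ has measure $O(fr^2)$. This is less than $\frac12$ when $r$ is a small multiple of $f^{-1/2}$. Taking $F$ to be the distance to $x_MA$ proves the lower bound.
\end{proof}

\section{Applications to continued fractions}\label{s:cf}
\subsection{Counting in boxes}
By the theorems of Galois and Serret \cite{RS},
$$P_\be=\{\xi\in\Gamma\be:0<\xi<1,\ \xi'<-1\},$$
where $\Gamma$ acts by M\"obius transformations. On the square $V=(-\frac14,\frac54)^2$ define the measures
$$\bar\nu_\be=\frac1{2R_f}\sum_{\xi\in\Gamma\be}\delta_{(\xi,-1/\xi')},\qquad d\bar\nu=\frac6{\pi^2}\frac{d\xi\,dy}{(1+\xi y)^2}.$$
For an interval $I\subset[0,1]$, the box $I\times[0,1]$ has masses $|P_\be\cap I|/(2R_f)$ and $6\pi^{-2}\log2\cdot\nug(I)$. Therefore
\begin{equation}\label{e:box}
\cE(\be)\ll\sup_I\big|(\bar\nu_\be-\bar\nu)(I\times[0,1])\big|.
\end{equation}

Put $g(\xi,y)=\smat{\xi&-1\\1&y}$. For $(\xi,y)\in V$, the elements $g(\xi,y)a_t\sigma^i$ with $t\in\bR$ and $i\in\{0,1\}$ are exactly those that send $\infty$ to $\xi$ and $0$ to $-1/y$. In these coordinates the Haar measure inducing $m$ is the Liouville measure $3\pi^{-2}(1+\xi y)^{-2}d\xi\,dy\,dt$.

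Fix $b\in C_c^\infty(\bR)$ of integral one. Given $\Phi\in C_c^\infty(V)$ and $t_0\in\bR$, put
$$\Psi(g(\xi,y)a_t\sigma^i)=\Phi(\xi,y)\,b(t-t_0),\qquad F_{\Phi,t_0}(\Gamma g)=\sum_{\gamma\in\Gamma}\Psi(\gamma g),$$
with $\Psi$ extended by zero to $G$. For every $t_0$ we have
\begin{equation}\label{e:unfold}
m(F_{\Phi,t_0})=\bar\nu(\Phi),\qquad\mu_\be(F_{\Phi,t_0})=\bar\nu_\be(\Phi).
\end{equation}
The first identity is immediate from unfolding. For the second, let $g_\be=\smat{\be&\be'\\1&1}$ and $\Gamma_\be^+=\Gamma\cap g_\be Ag_\be^{-1}$. The integral of $F_{\Phi,t_0}$ over the closed orbit $\Gamma g_\be A$ unfolds to $\sum_{\gamma\in\Gamma/\Gamma^+_\be}\Phi(\gamma\be,-1/\gamma\be')$. The stabilizer of $\be$ in $\Gamma$ is $\cO_f^\times/\{\pm1\}$, and the index of $\Gamma_\be^+$ in it is the length of the orbit divided by $2R_f$. This gives \eqref{e:unfold}.

The freedom in $t_0$ lets us turn a thin rectangle into a square. Call $\phi$ a \emph{bump of scale} $r\in(0,1]$ if it is supported in a subinterval of $[-\frac15,\frac65]$ of length $O(r)$ and satisfies $\phi^{(i)}\ll_ir^{-i}$ for all $i\geq0$.

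\begin{lemma}\label{l:bump}
Let $f=f(\be)$ be an $S$-number, and let $\Phi(\xi,y)=\phi_1(\xi)\phi_2(y)$, where $\phi_i$ is a bump of scale $r_i$. Then, uniformly in $r_1$ and $r_2$,
$$|\bar\nu_\be(\Phi)-\bar\nu(\Phi)|\ll_{K,S}\tau(f)\,\Xi(f).$$
\end{lemma}
\begin{proof}
Multiplying matrices shows that, up to signs when $i=1$,
$$H=\partial_t,\qquad U=e^t\big((1+\xi y)\partial_y+\xi\partial_t\big),\qquad\bar U=e^{-t}\big(-(1+\xi y)\partial_\xi+y\partial_t\big).$$
Take $r=\sqrt{r_1r_2}$ and $e^{t_0}=\sqrt{r_2/r_1}$, so that $e^{t_0}/r_2=e^{-t_0}/r_1=1/r$. Then $\|\nabla^j\Psi\|_\infty\ll r^{-j}$ for $j\le2$.

The support of $\Psi$ has measure $O(r^2)$. It lies in $\Omega a_{t_0}$ for a fixed compact set $\Omega\subset G$, and this set maps to $X$ with multiplicity at most $|\Gamma\cap\Omega\Omega^{-1}|$. Hence $\cN_r(F_{\Phi,t_0})\ll1$. Now use Proposition~\ref{p:key} and \eqref{e:unfold}.
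\end{proof}

\subsection{Proofs of Theorems~\ref{t:cf} and~\ref{t:kn}}
\begin{proof}[Proof of Theorem~\ref{t:cf}]
The estimate $R_f\asymp f$ is Lemma~\ref{l:rep}. Fix a smooth probability density $\varrho$ supported in $[-\frac1{20},\frac1{20}]$, and put $\varrho_j(\xi)=2^j\varrho(2^j\xi)$. For an interval $I\subset[0,1]$ and $J\geq 0$, let $I^\pm$ be $I$ enlarged or shrunk by $2^{-J}/20$ at each end, and put $\phi_I^\pm=1_{I^\pm}*\varrho_J$. The functions $\Phi^\pm=\phi_I^\pm\otimes\phi_{[0,1]}^\pm$ satisfy
\begin{equation}\label{e:sandwich}
\Phi^-\le1_{I\times[0,1]}\le\Phi^+,\qquad\bar\nu(\Phi^+-\Phi^-)\ll2^{-J}.
\end{equation}
We have
$$\phi_I^\pm=1_{I^\pm}*\varrho_0+\sum_{j<J}1_{I^\pm}*(\varrho_{j+1}-\varrho_j).$$
The first term is a bump of scale $1$. The $j$th term of the sum is a difference of two bumps of scale $2^{-j}$, one at each endpoint of $I^\pm$. So $\Phi^\pm$ is a sum of $O((J+1)^2)$ functions covered by Lemma~\ref{l:bump}. Take $f\le2^J<2f$ and use \eqref{e:box}.
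\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kn}]
By \eqref{e:cond}, the conductors $f_n=f(k^n\al)$ are a constant multiple of $k^n$ for large $n$. By Lemma~\ref{l:rep}, $o(f_n)/f_n$ is eventually constant. The orders $\cO_{f_n}$ are eventually nested, so the norm of their fundamental unit is eventually constant too. Hence $R_{f_n}$ is eventually a constant multiple of $k^n$. Since $\tau(f_n)\ll n^{\omega(k)}$ and $\Xi(f_n)\asymp\Xi(k)^n$, the theorem follows from Theorem~\ref{t:cf} and \eqref{e:E}.
\end{proof}

\section{Proof of Theorem~\ref{t:opt}}\label{s:opt}
Every $\delta<\frac12-\theta_p$ is admissible, by Theorem~\ref{t:cf}. For the converse, fix a cuspidal representation $\pi$ of level one. We regard its smooth vectors as functions on $X$. They have mean zero and, together with all their derivatives, decay rapidly in the cusp.

\begin{lemma}\label{l:nonzero}
There are a smooth $\sigma$-invariant $F\in\pi$ and a module $M^0$, in some real quadratic field, such that $\mu_{M^0}(F)\ne0$.
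\end{lemma}
\begin{proof}
In the Kirillov model $L^2(\bR^\times)$ of $\pi_\infty$ the diagonal group acts by translations, and $C_c^\infty(\bR^\times)$ consists of smooth vectors. Let $F$ correspond to a nonzero, even, nonnegative function in $C_c^\infty(\bR^\times)$. Then $F$ is $\sigma$-invariant. Also $\langle a_tF,F\rangle\ge0$, with strict inequality near $t=0$, so $\|\int_0^Ta_tF\,dt\|_2\to\infty$ as $T\to\infty$.

Suppose that $F$ has integral zero over every periodic orbit. By Liv\v sic's theorem (see \cite[Remark 3.1]{PPS} for noncompact quotients), there is a continuous function $\Theta$ on $X$ with $\Theta(xa_T)-\Theta(x)=\int_0^TF(xa_t)\,dt$. If the forward orbit of $x$ returns to a compact set at arbitrarily large times, then
$$|\Theta(xu(s))-\Theta(x)|\le\int_0^\infty|F(xa_tu(e^{-t}s))-F(xa_t)|\,dt\ll_F|s|.$$
Such points are dense, so this bound holds for all $x$. Reversing time gives the same bound for $\bar u$. Thus $\Theta$ is Lipschitz, hence in $L^2$. Then $\|\int_0^Ta_tF\,dt\|_2\le2\|\Theta\|_2$, a contradiction.
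\end{proof}

\begin{lemma}\label{l:cocycle}
For this $F$, every $\al\in\qi$ and $n\geq1$,
$$|\mu_{p^n\al}(F)|\ll_{F,\al,p}n^2\big(\Delta(p^n\al)+p^{-n}\big).$$
\end{lemma}
\begin{proof}
Put $v(\xi)=\Gamma g(\xi,0)$ and $\ell(\xi)=2\log(1/\xi)$. Direct calculation gives
$$v(\xi+1)=v(\xi),\qquad v(\xi+s)=v(\xi)\bar u(-s),\qquad v(1/\xi)=v(\xi)u(1/\xi)a_{\ell(\xi)}\sigma .$$
As $t\to-\infty$, the point $v(\xi)a_t$ rises into the cusp, so $Y_T(\xi)=\int_{-\infty}^TF(v(\xi)a_t)\,dt$ converges. For $0<\xi\le1$ and $T\ge0$ define
$$\phi_T(\xi)=Y_{T+\ell(\xi)/2}(\xi)-Y_{T-\ell(\xi)/2}(1/\xi).$$
With $z=v(\xi)a_{\ell(\xi)/2}$, the identities above give
$$\phi_T(\xi)=\phi_0(\xi)+\int_0^T\big(F(za_s)-F(za_su(e^{-s}))\big)\,ds.$$
Hence $\phi=\lim_T\phi_T$ exists, and $\phi=\phi_T+O(e^{-T})$.

We next bound $\phi_T'$. Since $\partial_\xi F(v(\xi)a_t)\ll e^t$, we have $\phi_0'(\xi)\ll1/\xi$. As $\xi$ varies, the point $za_s$ moves with speed $O(e^s/\xi)$, while the function $F-F(\cdot\,u(e^{-s}))$ has gradient $O(e^{-s})$. Therefore $\phi_T'(\xi)\ll(1+T)/\xi$.

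Let $\be=p^n\al$ and $f=f(\be)\asymp p^n$. We may assume that $n$ is large. The product of the numbers $1/\xi$ over $\xi\in P_\be$ is the fundamental unit of $\cO_f$, so $\sum_{P_\be}\ell(\xi)=2R_f$. We also have
$$\phi(\xi)=\lim_{T\to\infty}\big(Y_T(\xi)-Y_{T-\ell(\xi)}(\{1/\xi\})\big).$$
The sum of $\phi$ over the period therefore telescopes. For any $\xi_0\in P_\be$,
\begin{equation}\label{e:tele}
\sum_{\xi\in P_\be}\phi(\xi)=\lim_{T\to\infty}\int_{T-2R_f}^TF(v(\xi_0)a_t)\,dt=2R_f\,\mu_\be(F).
\end{equation}
The last equality holds because $v(\xi_0)a_t$ is asymptotic to the closed orbit of $\be$ or to its $\sigma$-translate. Along these orbits the $\sigma$-invariant function $F$ has period $2R_f$.

Every $\xi\in P_\be$ satisfies $1/\xi<1/\xi-1/\xi'\le f\sqrt{d_K}$. Taking $T=\log f$ and integrating by parts, we obtain
\begin{align*}
|\nu_\be(\phi)-\nug(\phi)|&\ll\frac1f+\log f\int_0^1\big|(\nu_\be-\nug)([0,\xi])\big|\frac{d\xi}\xi\\
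&\ll\big(\Delta(\be)+f^{-1}\big)\log^2f .
\end{align*}
By Theorem~\ref{t:cf}, the right side tends to zero as $n\to\infty$, and $|P_\be|\asymp R_f$. By Theorem~\ref{t:geo}, $\mu_\be(F)\to0$. Thus \eqref{e:tele} forces $\nug(\phi)=0$, and the lemma follows from \eqref{e:tele} and the last estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
Let $0<\delta<1$ be admissible. Write the conductor of $M^0$ as $f_1p^k$ with $p\nmid f_1$. We claim that
\begin{equation}\label{e:all}
|\mu_M(F)|\ll(j+1)^2p^{-\delta j}\qquad\text{for all $M$ of conductor }f_1p^j .
\end{equation}
By Lemma~\ref{l:rep} there is $e=f_1p^{j_0}$, with $j_0\ge1$, such that $o(ep^n)=p^no(e)$ for all $n$. Represent each of the finitely many $K^\times$-classes of conductor $e$ by a module $\bZ\al+\bZ$, where the minimal polynomial of $\al$ has leading coefficient prime to $p$. Then $\bZ p^n\al+\bZ$ has conductor $ep^n$. Comparing indices shows that it generates $\bZ\al+\bZ$ over $\cO_e$. By the last assertion of Lemma~\ref{l:rel}, every $M$ of conductor $ep^n$ has $\mu_M(F)=\mu_{p^n\al}(F)$ for one of these finitely many $\al$. Lemma~\ref{l:cocycle} now gives \eqref{e:all}.

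Averaging $T_{p^n}F$ along the orbit of $x_{M^0}$ gives
$$p^{n/2}\lambda_\pi(p^n)\,\mu_{M^0}(F)=\sum_{[M^0:M]=p^n}\mu_M(F).$$
Each $M$ in this sum has conductor $f_1p^j$ for some $j\le n+k$. Its $\cO_K$-span has index $p^{n+k-j}$ in $\cO_KM^0$, which leaves $O(n)$ possible spans. Each span has $O(p^j)$ submodules of index $f_1p^j$. So \eqref{e:all} gives $\lambda_\pi(p^n)\ll n^4p^{n(1/2-\delta)}$.

The power series $\sum_n\lambda_\pi(p^n)x^n=(1-z_px)^{-1}(1-x/z_p)^{-1}$ has radius of convergence $1/|z_p|$. Hence $|z_p|\le p^{1/2-\delta}$. As $\pi$ was arbitrary, $\delta\le\frac12-\theta_p$.
\end{proof}

Since $F$ is Lipschitz, the same proof shows that Theorem~\ref{t:opt} also holds with $W(\mu_{p^n\al})$ in place of $\Delta(p^n\al)$. So the exponent in Theorem~\ref{t:geo} is optimal in the same sense.

\section{Proofs of Theorem~\ref{t:dich} and Corollary~\ref{c:dens}}\label{s:vary}
In this section implied constants may depend on $K$ and $\eps$. The letter $C$ denotes absolute constants, which may change from line to line.

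Let $h(f)$ be the order of the narrow class group $\mathrm{Cl}^+(\cO_f)$. Then
\begin{equation}\label{e:class}
h(f)\,o(f)=h(1)\,f\prod_{p\mid f}\Big(1-\Big(\frac{d_K}p\Big)\frac1p\Big)\ll f^{1+\eps}.
\end{equation}
A \emph{ring class character} $\chi$ is a character of one of these groups, regarded as a primitive Hecke character of $K$. Its conductor is $c(\chi)\cO_K$ for a positive integer $c(\chi)$. It is a character of $\mathrm{Cl}^+(\cO_f)$ exactly when $c(\chi)\mid f$.

Fix a large even absolute constant $B$, and put $\cS(F)=\sum_{j\le B}\|\nabla^jF\|_2$. Let $E(f)$ be the supremum of $|\mu_M(F)-m(F)|$ over all modules $M$ of conductor $f$ and all $F\in C_c^\infty(X)$ with $\cS(F)\le1$. Our goal is the following moment bound.

\begin{proposition}\label{p:moment}
$\displaystyle\sum_{f\le Q}E(f)^4h(f)^{-3}\ll Q^\eps$.
\end{proposition}

\subsection{A large sieve for ring class characters}
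We use the following theorem of Young \cite[Theorem 1.3]{Yo}. For complex numbers $z_{a/b}$, indexed by nonzero fractions in lowest terms with $|ab|\le N$,
\begin{equation}\label{e:young}
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\psi\bmod q}\Big|\sum_{a/b}z_{a/b}\,\psi(a)\bar\psi(b)\Big|^2\ll(Q^2+N)^{1+\eps}\sum_{a/b}|z_{a/b}|^2 .
\end{equation}
The star restricts the sum to primitive Dirichlet characters. We call an integral ideal of $K$ \emph{primitive} if it is not divisible by any rational integer greater than one.

\begin{lemma}\label{l:sieve}
For complex numbers $z_\fb$ indexed by primitive ideals of norm at most $N$,
$$\sum_{c(\chi)\le Q}\Big|\sum_\fb z_\fb\chi(\fb)\Big|^2\ll(Q^2+N)^{1+\eps}\sum_\fb|z_\fb|^2 .$$
\end{lemma}
\begin{proof}
Dirichlet characters and ring class characters come from two different tori acting on $\bP^1$. We compare them through a space of functions that does not depend on the torus.

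\smallskip\noindent\textbf{Step 1: passing to the projective line.}
We may assume that all $\fb$ lie in one narrow class. Then $\fb=v\fa^{-1}$, where $\fa$ is fixed and $v$ is a totally positive primitive vector of $\fa$. Multiplying by a unit we arrange that $v\asymp v'$. In a basis of $\fa$, the vector $v$ has coprime coordinates $a,b\ll\sqrt N$, and we write $z_{a/b}=z_\fb$. The at most two ideals with $ab=0$ contribute acceptably by the trivial bound, so we discard them.

Let $c=c(\chi)$. Up to a constant of modulus one, $v\mapsto\chi(v\fa^{-1})$ is a function on $\bP(\fa/c\fa)=\bP^1(\bZ/c)$. Indeed, after choosing an isomorphism $\fa/c\fa\cong\cO_K/c$, it is a primitive character of $(\cO_K/c)^\times/(\bZ/c)^\times$, extended by zero. Each such character arises from at most $h(1)$ of the $\chi$.

These characters are mutually orthogonal. By primitivity they lie in the space $V_c$ of functions that sum to zero on each fibre of $\bP^1(\bZ/c)\to\bP^1(\bZ/(c/p))$, for every prime $p\mid c$. Let $\Pi_c$ be the orthogonal projection onto $V_c$, with respect to counting measure. Let $Z_c$ be the function on $\bP^1(\bZ/c)$ obtained by summing the $z_{a/b}$ over each residue class. Bessel's inequality gives
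$$\sum_{c(\chi)=c}\Big|\sum_\fb z_\fb\chi(\fb)\Big|^2\ll2^{\omega(c)}c\,\|\Pi_cZ_c\|^2 .$$

\smallskip\noindent\textbf{Step 2: a local inequality.}
We claim that
\begin{multline}\label{e:local}
c\,\|\Pi_cZ_c\|^2\\
\le C^{\omega(c)}\sum_{c_0c_1c_2c_3=c}\frac{c_1c_2}{c_3}\sideset{}{^*}\sum_{\psi\bmod c_0}\Big|\sum_{c_1\mid a,\ c_2\mid b}z_{a/b}\,\psi\Big(\frac a{c_1}\Big)\bar\psi\Big(\frac b{c_2}\Big)\Big|^2 .
\end{multline}
This is an inequality between positive semidefinite forms in $Z_c$. By the Chinese remainder theorem, both forms are tensor products over the prime powers exactly dividing $c$. So we may assume $c=p^k$.

If $k\geq2$, an orthogonal basis of $V_c$ consists of the following functions, together with those obtained by exchanging $a$ and $b$ (the case $j=0$ being counted once):
\begin{itemize}
\item $1_{p^j\mid a}\,\psi(a/p^j)\bar\psi(b)$, for $0\le j<k$ and $\psi$ primitive modulo $p^{k-j}$. Its squared norm is at least $p^{k-j}/2$.
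\item $1_{p^k\mid a}-p^{-1}1_{p^{k-1}\mid a}$. Its squared norm is at least $\frac12$.
\end{itemize}
The first kind gives the terms of \eqref{e:local} with $(c_0,c_1,c_2,c_3)=(p^{k-j},p^j,1,1)$. The second kind is controlled by the terms $(1,p^k,1,1)$ and $(1,p^{k-1},1,p)$.

If $k=1$, then $V_c$ is the orthogonal sum of the span of the functions $\psi(a)\bar\psi(b)$ with $\psi\neq1$ and the span of $1_{p\mid a}-\frac1{p+1}$ and $1_{p\mid b}-\frac1{p+1}$. The Gram matrix of the last two functions has eigenvalues at least $\frac13$. They are therefore controlled by the terms $(1,p,1,1)$, $(1,1,p,1)$ and $(1,1,1,p)$. This proves \eqref{e:local}.

\smallskip\noindent\textbf{Step 3: conclusion.}
Sum \eqref{e:local} over $c\le Q$. For fixed $c_1,c_2,c_3$, apply \eqref{e:young} to the fractions $(a/c_1)/(b/c_2)$, with $Q/(c_1c_2c_3)$ and $O(N/(c_1c_2))$ in place of $Q$ and $N$. The total is
$$\ll(Q^2+N)^{1+\eps}\sum_{c_3\le Q}\frac1{c_3}\sum_{a/b}\tau(|a|)\tau(|b|)\,|z_{a/b}|^2,$$
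which is acceptable.
\end{proof}

From now on $\pi$ is either cuspidal of level one or the Eisenstein representation $|\cdot|^{it}\boxplus|\cdot|^{-it}$ with $t$ real. Let $\pi_K$ be its base change to $K$, and let $\Lambda\ge1$ be an upper bound for its analytic conductor.

\begin{lemma}\label{l:second}
$\displaystyle\sum_{c(\chi)\le Q}|L(\tfrac12,\pi_K\otimes\chi)|^2\ll\Lambda^CQ^{2+\eps}$.
\end{lemma}
\begin{proof}
The convexity bound handles the finitely many $\chi$ with $c(\chi)=1$. For the others,
$$L(s,\pi_K\otimes\chi)=\sum_\fa\lambda_K(\fa)\chi(\fa)\Nm\fa^{-s}$$
is entire and self-dual, with arithmetic conductor $d_K^2c(\chi)^4$. Put $N=\Lambda^CQ^{2+\eps}$. The approximate functional equation \cite[Theorem 5.3]{IK}, followed by Mellin inversion, gives
$$|L(\tfrac12,\pi_K\otimes\chi)|\ll1+N^{\eps}\int_\bR\Big|\sum_{\Nm\fa\le N}\frac{\lambda_K(\fa)\chi(\fa)}{\Nm\fa^{1/2+\eps+iy}}\Big|e^{-|y|}\,dy .$$
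Write $\fa=n\fb$ with $n\in\mathbb N$ and $\fb$ primitive. Apply Cauchy--Schwarz in $y$ and in $n$, using $|\chi(n)|\le1$. Then apply Lemma~\ref{l:sieve} to the sum over $\fb$. This bounds the second moment by
$$N^{1+C\eps}\Big(1+\sum_{n,\fb}\frac{|\lambda_K(n\fb)|^2}{(n\Nm\fb)^{1+\eps}}\Big).$$
Since $|z_p|^4\le p^{7/16}$, the last sum is an Euler product with factors $1+O(|z_p|^4p^{-1-\eps})$. In the Eisenstein case $|z_p|=1$, and the product is bounded. In the cuspidal case $|z_p|^4\ll1+\lambda_\pi(p^2)^2$, so the product is $\ll L(1+\eps,\Ad\pi\times\Ad\pi)^C$. This is $\ll\Lambda^C$ by \cite{GJ} and the convexity bound for Rankin--Selberg $L$-functions.
\end{proof}

\subsection{Toric periods}
Let $\bT=\mathrm{Res}_{K/\bQ}\mathbb G_m/\mathbb G_m$, embedded in $\PGL_2$ through its action on $\cO_K$, and put $[\bT]=\bT(\bQ)\backslash\bT(\mathbb A)$. Let $M$ have conductor $f$. An idele $t$ of $K$ carries $M$ to the lattice $t_\infty\cdot(K\cap t_{\mathrm{fin}}^{-1}\widehat M)$ in $\bR^2$. This defines a map $t\mapsto t\cdot x_M$ from $[\bT]$ to $X$. Put
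$$\cP_\chi(F)=\int_{[\bT]}F(t\cdot x_M)\chi(t)\,dt,$$
where $dt$ is the Haar probability measure. The kernel of $[\bT]\to\mathrm{Cl}^+(\cO_f)$ maps onto the orbit $x_MA$. By orthogonality of characters,
\begin{equation}\label{e:fourier}
\mu_M(F)=\sum_{c(\chi)\mid f}\cP_\chi(F).
\end{equation}

\begin{lemma}\label{l:period}
Let $\phi\in\pi$ be an $\mathrm{SO}(2)$-eigenvector on $X$ of norm one, or the Eisenstein series attached to such a vector of the induced representation. If $c=c(\chi)$ divides $f$, then
$$|\cP_\chi(\phi)|^2\ll\Lambda^Cf^{-1+\eps}(f/c)^{2\theta}\,|L(\tfrac12,\pi_K\otimes\chi)| .$$
\end{lemma}
\begin{proof}
For cuspidal $\pi$ we use Waldspurger's formula \cite{Wa}, \cite[Theorem 1.4]{YZZ}. The Euler factors at primes dividing $d_Kf$ are bounded above and below, so the formula gives
\begin{equation}\label{e:wald}
|\cP_\chi(\phi)|^2\ll C^{\omega(f)}\frac{|L(\frac12,\pi_K\otimes\chi)|}{L(1,\Ad\pi)}\,|I_\infty|\prod_{p\mid f}|I_p| .
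\end{equation}
The local integrals are
$$I_\infty=\int_{A\cup A\sigma}\langle a\phi,\phi\rangle\chi_\infty(a)\,da,\qquad
I_p=\int_{\bT(\bQ_p)}\Phi_p\big(\mathrm{dist}(M\otimes\bZ_p,\,tM\otimes\bZ_p)\big)\chi_p(t)\,dt .$$
Here $\Phi_p$ is the spherical function of $\pi_p$, distance is taken in the Bruhat--Tits tree, and the image of $(\cO_K\otimes\bZ_p)^\times$ has volume one.

For Eisenstein series, \eqref{e:wald} holds with $|\zeta(1+2it)|^2$ in place of $L(1,\Ad\pi)$. This is Hecke's formula (see \cite{CU}). Indeed, $\bT(\bQ)$ acts simply transitively on $\bP^1(\bQ)$, so the period of the series attached to $\otimes_v\phi_v$ unfolds to $\prod_v\int_{\bT(\bQ_v)}\phi_v\chi_v$. The unramified factors are those of $L(\frac12+it,\chi)/\zeta(1+2it)$. The invariant inner product on $\pi_v$ is integration over $\bT(\bQ_v)$, up to a factor bounded above and below. So the squared modulus of each remaining factor is $\asymp I_v$.

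The denominator in \eqref{e:wald} is $\gg\Lambda^{-C}$, by \cite{HL} and the classical lower bound for $\zeta$. In level one $\pi_\infty$ is tempered, so $I_\infty\ll1$ by \cite{CHH}.

It remains to bound $I_p$. Let $k=v_p(f)$ and $j=v_p(c)$. Let $\cU_i$ be the image of $(\cO_{p^i}\otimes\bZ_p)^\times$ in $\bT(\bQ_p)$. It has volume at most $2p^{-i}$, and $\chi_p$ is trivial on it exactly when $i\ge j$. We may take $M\otimes\bZ_p=\cO_{p^k}\otimes\bZ_p$. The orders $\cO_{p^k},\dots,\cO_p,\cO_K$ form a path in the tree, and $\cU_i$ is the stabilizer of $\cO_{p^i}$. So the distance in $I_p$ equals
$$\begin{cases}0&\text{on }\cU_k,\\ 2(k-i)&\text{on }\cU_i\smallsetminus\cU_{i+1},\ 0\le i<k,\\ 2k+n(t)&\text{off }\cU_0,\end{cases}$$
where $n(t)$ is the distance by which $t$ moves the vertex $\cO_K$. The function $n(t)$ takes each value on at most two cosets of $\cU_0$. It follows that
$$\Phi_p(\mathrm{dist})=\Phi_p(2k+n(t))+\sum_{i=1}^k\big(\Phi_p(2k-2i)-\Phi_p(2k-2i+2)\big)1_{\cU_i}(t).$$
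After integration against $\chi_p$, the first term survives only if $j=0$, and the $i$th term only if $i\ge j$. Since $|\Phi_p(n)|\le(n+1)p^{-n(1/2-\theta)}$, we get
$$|I_p|\le C(k+1)^2p^{-k+2\theta(k-j)}.$$
Substituting in \eqref{e:wald} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:moment}]
Expand $F-m(F)$ spectrally in the functions $\phi$ of Lemma~\ref{l:period}, and write $d\phi$ for the Plancherel measure. The expansion converges uniformly on compact sets. Let $\Lambda(\phi)\geq1$ be the eigenvalue of $\phi$ under $1-\mathcal L$, where $\mathcal L$ is the Laplacian of an $\mathrm{SO}(2)$-invariant inner product on the Lie algebra. This eigenvalue dominates the analytic conductor of $\pi$, up to a constant. We have
$$\int\Lambda(\phi)^B|\langle F,\phi\rangle|^2d\phi\ll\cS(F)^2,$$
and $\int\Lambda(\phi)^{-C}d\phi<\infty$ for large $C$ by Weyl's law. Two applications of Cauchy--Schwarz give
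$$|\mu_M(F)-m(F)|^4\ll\cS(F)^4\int\Lambda(\phi)^{-B}|\mu_M(\phi)|^4d\phi .$$
By \eqref{e:fourier}, H\"older's inequality and Lemma~\ref{l:period},
$$|\mu_M(\phi)|^4\ll h(f)^3\Lambda(\phi)^Cf^\eps\sum_{c\mid f}\Big(\frac fc\Big)^{-2+4\theta}\frac1{c^2}\sum_{c(\chi)=c}|L(\tfrac12,\pi_K\otimes\chi)|^2 .$$
The right side depends on $M$ only through $f$. Divide by $h(f)^3$ and sum over $f\le Q$. The sum over $f/c$ converges, because $2-4\theta>1$. The sum over $c$ is $\ll\Lambda(\phi)^CQ^\eps$, by Lemma~\ref{l:second} applied on dyadic ranges. Finally the integral over $\phi$ converges if $B$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
We may assume $\eta<\frac13$. If $f\le Q$ and $R_f>f^{2/3+\eta}$, then $h(f)\ll Q^{1/3-\eta+\eps}$ by \eqref{e:class}. By Proposition~\ref{p:moment}, the sum of $E(f)^4$ over these $f$ is $\ll Q^{1-3\eta+\eps}$. So all but $O(Q^{1-\eta+\eps})$ of them satisfy $E(f)\le Q^{-\eta/2}$.

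The functions $\Phi^\pm$ of \eqref{e:sandwich} have $\cS(F_{\Phi^\pm,0})\ll2^{JB}$. By \eqref{e:box} and \eqref{e:unfold},
$$\cE(\be)\ll2^{-J}+2^{JB}E(f)\qquad\text{for every }J\geq0 .$$
Optimizing in $J$ gives $\cE(\be)\ll Q^{-\eta/(2B+2)}$. Any positive $\kappa<\eta/(2B+2)$ will therefore do.
\end{proof}

\subsection{Conductors with a large regulator}
We need the Brun--Titchmarsh theorem on average of Fouvry \cite[Th\'eor\`eme 3]{Fo} and Baker--Harman \cite{BH}; see \cite[\S\S1--2]{Li} for a summary. It provides a bounded, piecewise continuous function $C(\vartheta)$ on $[\frac12,0.668]$ with
$$\int_{1/2}^{0.668}C(\vartheta)\,d\vartheta<\frac12$$
and the following property. For fixed $\eps,l>0$ and large $x$, all but $O(x^\vartheta\log^{-l}x)$ integers $q\in(x^\vartheta,2x^\vartheta]$ satisfy
$$\pi(x;q,1)\le\frac{(C(\vartheta)+\eps)\,x}{\varphi(q)\log x}.$$
Here $\pi(x;q,1)$ counts the primes $p\le x$ with $p\equiv1\pmod q$.

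\begin{lemma}\label{l:order}
For large $x$ there are $\gg_Kx/\log x$ primes $p\le x$ with $o(p)>x^{0.668}$.
\end{lemma}
\begin{proof}
We run the Chebyshev--Hooley argument in the progression $p\equiv1\pmod{d_K}$. Summing $\log((p-1)/d_K)$ over these primes gives
$$\sum_{\ell\text{ prime}}\pi(x;d_K\ell,1)\log\ell=(1+o(1))\frac x{\varphi(d_K)},$$
since proper prime powers contribute $o(x)$ by the Brun--Titchmarsh inequality. By that inequality and the Bombieri--Vinogradov theorem, the terms with $\ell\le x^{1/2}$ contribute $(\frac12+o(1))x/\varphi(d_K)$. Apply the theorem quoted above to the moduli $q=d_K\ell$, bounding the exceptional ones trivially. It shows that the terms with $x^{1/2}<\ell\le x^{0.668}$ contribute at most $(\int C(\vartheta)\,d\vartheta+o(1))x/\varphi(d_K)$.

Hence there are $\gg x/\log x$ primes $p\le x$ with $p\equiv1\pmod{d_K}$ for which $p-1$ has a prime factor $\ell>x^{0.668}$. Such a prime splits in $K$, so $o(p)\mid p-1$. Either $\ell\mid o(p)$, or $o(p)<x^{0.332}$. In the second case $p$ divides the integer $\prod_{j<x^{0.332}}(\epsilon_K^j-\epsilon_K^{-j})/\sqrt{d_K}$, which has only $O(x^{0.664})$ prime factors.
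\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dens}]
Let $K=\bQ(\al)$. Consider the integers $q=pn\le Q$ with $p$ prime and
$$p>Q^{3/4},\qquad o(p)>p^{0.668},\qquad n\le Q^{1/2000}.$$
Each such $q$ determines $p$ and $n$. By Lemma~\ref{l:order}, each $n$ contributes $\gg Q/(n\log Q)$ of them. So there are $\gg Q$ such integers, and $\gg Q/\log Q$ of them are prime.

By \eqref{e:cond}, the map $q\mapsto f=f(q\al)$ has fibres of bounded size, $f\asymp q$, and $p\mid f$ when $Q$ is large. Since $q\le p^{1.001}$,
$$R_f\gg o(p)>p^{0.668}\ge q^{0.6673}.$$
Apply Theorem~\ref{t:dich} with $\eta=10^{-4}$. It discards only $O(Q^{1-\kappa})$ values of $q$. For the remaining values, \eqref{e:E} gives the claim after slightly decreasing $\kappa$.
\end{proof}

\end{document}
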